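# Anderson localization of light and exponential lifetimes in doped three-dimensional diamond photonic band gap crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A substitutional defect in a diamond crystal of resonant point dipoles binds light inside the photonic band gap, and simulations indicate that the lifetime of this state grows exponentially with crystal size. We prove this law and extend it from one defect to a finite concentration of defects. We keep the full vector, long-range, non-Hermitian coupled-dipole model, and take from numerics only the existence of the gap. For dilute random defects, the impurity band of the infinite crystal is Anderson localized. The required spread of defect frequencies is exponentially small in the distance between defects. In an open crystal of radius $R$, the number of impurity modes is proportional to the volume, and all but an arbitrarily small fraction have lifetimes between two exponentials of $R$. The upper limit on lifetimes follows from a sum rule for the logarithm of the local density of states, valid for any arrangement of point dipoles.

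## I. Introduction

A three-dimensional (3D) photonic band gap removes the continuum into which confined light would otherwise leak. It is therefore a natural setting both for long-lived cavity modes [1] and for Anderson localization of light [2]. Among crystals of resonant point dipoles, the diamond lattice has such a gap [3], and its penetration depth and vacancy states have been calculated [4].

Rocha *et al.* [5] recently studied one detuned scatterer in this crystal. They expressed the frequency of the defect state through the on-site Green's function, and fitted the decay rates of spherical samples with $k_0R\le30$ to $\Gamma\propto e^{-R/\xi}$. They left open the problem of many coupled defects and the possibility of Anderson localization.

Localization cannot be taken for granted in this model, since simulations find none for fully random positions [6]. There is numerical evidence for it in positionally disordered diamond crystals [7] and for impurities in a transparent host in a magnetic field [8]. It has also been reported in other 3D electromagnetic systems [9]. Proofs exist for infinite media with bounded permittivity near band edges [10], for scalar point interactions [11], and for a discrete scalar model of photons and atoms [12]. These proofs do not cover vector point dipoles or give radiative lifetimes.

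Lifetimes of truncated structures are understood in detail in one dimension, for single defects [13] and for disorder [14]. In 3D, convergence of defect frequencies has been proved for a Hermitian resonator model [15], and the link between the depth of a localized state and its width is a familiar heuristic [16]. For scalar waves and bounded potentials, lifetimes cannot exceed $\exp(CR^{4/3}\ln R)$ [17]. The dipole crystal adds two difficulties. Its couplings decay only as $1/r$, and every finite sample can have surface modes inside the gap.

Here we prove a sum rule that limits the suppression of the local density of states (Theorem 1) and localization of the impurity band (Theorem 2). We then bound lifetimes from both sides, for one defect (Theorem 3) and for a finite concentration (Theorem 4). No assumption is made about surface modes. To our knowledge, these are the first proofs of localization and of exponential lifetimes in the 3D vector coupled-dipole model. The derivations are given in the appendices.

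## II. Model

### A. Crystal of finite size

We use the near-resonance model of Ref. [5]. Scatterers of linewidth $\Gamma_0$ occupy a set $\Lambda$ of $N$ sites $\mathbf r_m$ of a diamond lattice with cubic constant $a$. Frequencies are measured by $\delta=2(\omega-\omega_0)/\Gamma_0$, and $k\equiv k_0=\omega_0/c$. Scatterer $m$ has a real detuning $v_m$, which is zero for a host scatterer. The couplings are the $3\times3$ blocks

$$
h_{mm}=-i,\qquad h_{mn}=\frac{6\pi}{k}\,\mathcal G_0(\mathbf r_m-\mathbf r_n),\qquad 
\mathcal G_0(\mathbf r)=-\Big(1+\frac{\nabla\otimes\nabla}{k^2}\Big)\frac{e^{ikr}}{4\pi r}. \tag{1}
$$

Let $h_\Lambda$ be the restriction of $h$ to $\Lambda$, and $V=\mathrm{diag}(v_m)$. The quasinormal modes are the eigenvectors of the complex symmetric matrix $A=h_\Lambda+V$. Its eigenvalues, counted with multiplicity, are $z_l=\delta_l-i\gamma_l$, with $\gamma_l=\Gamma_l/\Gamma_0$.

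We write $G_\Lambda(z)=(z-A)^{-1}$ and $r_{mn}=|\mathbf r_m-\mathbf r_n|$. The three-column matrix $P_m$ places a vector on site $m$. The *depth* $\ell_m$ is the distance from site $m$ to the nearest lattice site outside $\Lambda$.

Radiative loss is described by $W=-\mathrm{Im}\,A=i(A-A^\dagger)/2$:

$$
\langle\psi,W\psi\rangle=\frac{3}{8\pi}\int d^2\hat{\mathbf n}\,\Big|(1-\hat{\mathbf n}\otimes\hat{\mathbf n})\sum_m e^{-ik\hat{\mathbf n}\cdot\mathbf r_m}\psi_m\Big|^2. \tag{2}
$$

If the far field vanishes, Rellich's lemma and analyticity make the field vanish everywhere off the sites, which forces $\psi=0$. Hence $W>0$ and all $\gamma_l>0$. Also $\sum_l\gamma_l=\mathrm{Tr}\,W=3N$.

For a set $B$ of real detunings, define

$$
Q(B)=-\frac1\pi\int_B\mathrm{Im}\,G_\Lambda\,d\delta=\frac1\pi\int_B G_\Lambda^\dagger WG_\Lambda\,d\delta,\qquad 0\le Q(B)\le Q(\mathbb R)=1. \tag{3}
$$

The site-resolved and total densities of states are

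$$
\rho_m(\delta)=\frac1\pi\|W^{1/2}G_\Lambda P_m\|_{\rm HS}^2,\qquad 
\rho(\delta)=\sum_m\rho_m(\delta)=\frac1\pi\sum_l\frac{\gamma_l}{(\delta-\delta_l)^2+\gamma_l^2}, \tag{4}
$$

where HS denotes the Hilbert–Schmidt norm. We write $\rho_m[B]$ and $\rho[B]$ for their integrals over $B$, so that $\rho_m[\mathbb R]=3$.

Non-normality is controlled by a theorem of Davies and Simon (Theorem 6.3 of Ref. [18]). For an $n\times n$ matrix $X$ with $\mathrm{Im}\,X\le0$ and real $x$,

$$
\|(x-X)^{-1}\|\le\frac{\cot(\pi/4n)}{\mathrm{dist}(x,\mathrm{spec}\,X)}\le\frac{2n-1}{\mathrm{dist}(x,\mathrm{spec}\,X)}. \tag{5}
$$

### B. Infinite crystal

The lattice Fourier transform of $h$ is the $6\times6$ Bloch matrix $h(\mathbf q)$ of Refs. [3–5]. It is Hermitian away from the light spheres $|\mathbf q+\mathbf b|=k$, where $\mathbf b$ is a reciprocal lattice vector, and it has poles on them. It defines an unbounded self-adjoint operator $H$. Our one assumption about the host is the following.

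**Gap hypothesis.** We have $ka<\sqrt3\pi$, and an open interval $J$ contains no eigenvalue of $h(\mathbf q)$ for any $\mathbf q$ off the light spheres.

Band calculations find a gap for $ka\lesssim5.14$, which is below $\sqrt3\pi$ [3]. For example, $J\simeq(-2.50,-0.62)$ at $ka=3.4$ [5]. We fix a compact interval $I\subset J$ and set $\mathcal K=\{z:\mathrm{Re}\,z\in I,\ |\mathrm{Im}\,z|\le1\}$.

In the *randomly doped crystal*, the $v_m$ are independent. Each site is a host with probability $1-p$ and a defect with probability $p>0$. The detuning of a defect has a probability density bounded by $1/w$ and supported in $[-v_*,v_*]$. Thus $w$ measures the inhomogeneous broadening. Disorder averages are denoted by $\mathbb E$.

Positive constants $C$ and $c$ may depend on the fixed parameters of each statement. They never depend on $\Lambda$, on the sites, or on $z\in\mathcal K$.

## III. Green's functions and local density of states

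### A. Green's function of the defect-free crystal

Let $g(z)=(z-H)^{-1}$. The following properties hold despite the poles of $h(\mathbf q)$ (Appendix A).

**Lemma 1.** There are $\kappa,C_0>0$ such that, for all $z\in\mathcal K$ and all unit vectors $\hat{\mathbf n}$,

$$
\sum_m\|g_{mn}\|e^{\kappa r_{mn}}\le C_0, \tag{6}
$$

$$
zg_{mn}-\sum_jh_{mj}g_{jn}=\delta_{mn}, \tag{7}
$$

$$
(1-\hat{\mathbf n}\otimes\hat{\mathbf n})\sum_me^{-ik\hat{\mathbf n}\cdot\mathbf r_m}g_{mn}=0. \tag{8}
$$

Any $\kappa$ for which Eq. (6) holds may be used below. Physically, it is an inverse penetration depth [4]. Equation (7) says that $g$ solves the real-space equations with the outgoing kernel, and Eq. (8) says that it does not radiate.

These facts connect finite and infinite crystals. Let $V$ vanish outside $\Lambda$, and suppose that $\tilde G=(z-H-V)^{-1}$ exists for some $z\in\mathcal K$. The columns of $\tilde G=g(1+V\tilde G)$ are finite combinations of those of $g$. For $m\in\Lambda$, split $\tilde GP_m=\varphi+\zeta$ into its parts inside and outside $\Lambda$, and set $\varepsilon_m=\sum_{n\notin\Lambda}\|\tilde G_{nm}\|$. Then

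$$
(z-A)\varphi=P_m+y,\qquad \|y\|\le C\sqrt N\,\varepsilon_m,\qquad \|W^{1/2}\varphi\|\le C\varepsilon_m, \tag{9}
$$

where $y$ is the restriction of $h\zeta$ to $\Lambda$. The first two relations follow from Eq. (7) and the boundedness of the blocks $h_{mn}$. The third follows from Eqs. (2) and (8), because the far field of $\varphi$ is minus that of $\zeta$.

### B. Sum rule for the local density of states

Single out a site $j$ of a finite system. Let $A'$ be the matrix of the system with scatterer $j$ removed, $G'=(z-A')^{-1}$, and $x=(h_{nj})_{n\ne j}$. Block inversion gives

$$
(G_\Lambda)_{jj}=(z-v_j-\sigma)^{-1},\quad \sigma=-i+x^TG'x,\quad 
G_\Lambda P_j=Y\,(G_\Lambda)_{jj},\quad Y=\begin{pmatrix}1\\G'x\end{pmatrix}. \tag{10}
$$

For real $\delta$, the imaginary part of $Y^\dagger(\delta-A)Y=\delta-v_j-\sigma$ yields

$$
S_j(\delta)\equiv-\mathrm{Im}\,\sigma=Y^\dagger WY>0. \tag{11}
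$$

This $3\times3$ matrix is the optical local density of states at $\mathbf r_j$, relative to vacuum. It does not depend on $v_j$.

**Theorem 1.** For any finite set of distinct positions and any real detunings, the eigenvalues $s_1,s_2,s_3$ of $S_j$ satisfy

$$
\int_{-\infty}^\infty d\delta\sum_{i=1}^3\Big[\ln\frac1{s_i(\delta)}-1\Big]_+\le\pi M_j,\qquad 
M_j=\frac92\sum_{n\ne j}\Big[\frac1{(kr_{nj})^2}+\frac1{(kr_{nj})^4}+\frac3{(kr_{nj})^6}\Big], \tag{12}
$$

where $[u]_+=\max(u,0)$.

In a crystal of radius $R$ we have $M_j\le CR/a$. The local density of states therefore cannot decrease faster than exponentially in $R$ over any fixed bandwidth. The familiar linear sum rule [19] does not imply this, because it does not limit how close to zero the density of states can come. The proof (Appendix B) adapts the contour argument behind the Rozanov bound and Szegő-type sum rules [20].

## IV. Defect states inside the photonic band gap

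### A. Infinite crystal

Tetrahedral site symmetry makes the on-site block $g_{jj}(z)$ a scalar $g_0(z)$. A single defect of detuning $v$ then creates a triplet at the solution $\delta_*(v)$ of

$$
v\,g_0(\delta_*)=1. \tag{13}
$$

Since $g_0'=-(g^2)_{jj}<0$ on $J$, there is at most one solution, and $d\delta_*/dv=g_0^2/|g_0'|>0$. Equation (13) is the condition of Ref. [5], apart from an extra factor 2 in Eq. (34) there. That factor comes from the prefactor $1/4$ in its Eq. (32), which should read $1/2$.

At finite concentration, the defect levels couple and form an impurity band. Let $\chi_I$ be the spectral projector of $H+V$ on $I$. The mean number of states per site in $I$ is $\nu(I)=\mathbb E\,\mathrm{Tr}\,(\chi_I)_{mm}$, which is independent of $m$ by symmetry.

**Theorem 2.** Choose $0<\mu<\kappa$ and set $L=\max\{2,\ln(30C_0v_*^2/w)\}$. Suppose that

$$
p\le\frac1{2000}\min\Big\{1,\Big[\frac{(\kappa-\mu)a}{L}\Big]^3\Big\}. \tag{14}
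$$

Then, with the supremum taken over Borel functions,

$$
\mathbb E\sup_{|f|\le1}\big\|[f(H+V)\chi_I]_{mn}\big\|\le Ce^{-\mu r_{mn}/(3L)}. \tag{15}
$$

Almost surely, the spectrum in $I$ is pure point, with a basis of exponentially decaying eigenvectors. Moreover, $\nu(I)>0$ if $\delta_*(v)$ lies in the interior of $I$ for some $v$ in the support of the defect distribution.

The proof is in Appendix C. The choice $f(\delta)=e^{-i\delta t}$ shows that an excitation with frequencies in $I$ stays localized at all times. The theorem covers the center of the impurity band as well as its tails.

The broadening enters Eq. (14) only through a logarithm. In terms of the mean defect spacing $d=a/(8p)^{1/3}$, the condition holds at small $p$ as soon as

$$
w\ge30\,C_0v_*^2\,e^{-(\kappa-\mu)d/7}. \tag{16}
$$

The defects may thus be identical up to an exponentially small spread.

### B. Finite crystal

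We begin with one defect in a sample of arbitrary shape (Appendix D).

**Theorem 3.** Let $\mathcal V$ be a compact interval of detunings whose levels $\delta_*(v)$ lie in the interior of $I$. Place one defect with $v\in\mathcal V$ at depth $\ell$ in $\Lambda$, and let $R$ be its largest distance to a site of $\Lambda$. Assume that $N^4e^{-\kappa\ell}$ is below a sufficiently small constant.

(a) For every $v\in\mathcal V$, some mode satisfies $\gamma_l\le|z_l-\delta_*|\le CN^{3/2}e^{-\kappa\ell}$.

(b) Outside a set of $v$ of measure at most $C/N$, the disk $|z-\delta_*|<1/(12N^3)$ contains exactly three modes, and they satisfy

$$
\gamma_l\le|z_l-\delta_*|\le CN^4e^{-2\kappa\ell}. \tag{17}
$$

(c) For every $K\ge1$, outside a further set of measure at most $C/K$, these three modes satisfy $\gamma_l>e^{-KR/a}$. The constant $C$ does not depend on $K$.

For a sphere centered on the defect, $\ell\ge R$ and $N\propto R^3$. Parts (b) and (c) then give

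$$
2\kappa R-O(\ln R)\le\ln(\Gamma_0/\Gamma)\le KR/a. \tag{18}
$$

This proves the exponential scaling observed in Ref. [5], for arbitrarily large samples and all but a small set of detunings. The set excluded in (b) consists of near-coincidences with modes of the undoped sample.

At fixed concentration, the number of defects grows as $R^3$, and light might escape by hopping between them. The next theorem shows that the exponential law survives (Appendix E). Let $n(I,\gamma)$ count the modes with $\delta_l\in I$ and $\gamma_l\le\gamma$.

**Theorem 4.** Let $\Lambda$ be a randomly doped sphere of radius $R$, and assume Eq. (14). For every $0<\theta<1$ and $K>0$,

$$
\lim_{R\to\infty}\frac{\mathbb E\,n(I,\infty)}N=\nu(I), \tag{19}
$$

$$
\liminf_{R\to\infty}\frac{\mathbb E\,n(I,e^{-2\mu\theta R})}N\ge(1-\theta)^3\,\nu(I), \tag{20}
$$

$$
\limsup_{R\to\infty}\frac{\mathbb E\,n(I,e^{-KR/a})}N\le\frac CK, \tag{21}
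$$

with $C$ independent of $K$.

The factor $(1-\theta)^3$ is the volume fraction deeper than $\theta R$. As $p\to0$, the rate $\mu$ can be taken arbitrarily close to $\kappa$, which recovers the single-defect exponent of Eq. (17). When $\nu(I)>0$, choosing $\theta$ small and $K$ large shows that $\ln(\Gamma_0/\Gamma_l)$ lies between two positive multiples of $R$ for all but an arbitrarily small fraction of the modes in $I$, on average.

## V. Conclusions and Outlook

Given the band gap of the host, dilute substitutional doping produces Anderson localization of vector light in three dimensions. In an open sample, it creates an extensive number of modes with exponentially long lifetimes. The sum rule (12) shows that typical lifetimes grow no faster than exponentially.

The results have several limits. The gap itself is known from numerical band calculations and is not proved here. The constant in Eq. (14) is conservative and does not locate a mobility edge. The upper and lower lifetime exponents are not shown to coincide. All statements concern the near-resonance model, in which $\mathcal G_0$ is evaluated at $\omega_0$.

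Exactly identical defects, $w=0$, are also not covered. They pose a Bernoulli-type problem, for which recent progress on the nearest-neighbor Anderson model [21] may provide a starting point.

## Appendix A: Green's function across the light sphere

Let $\chi(r)$ be smooth, zero near $r=0$, and equal to one for $r\ge a/4$. The function $\mathcal G_\chi=\chi\mathcal G_0$ agrees with $\mathcal G_0$ at all intersite separations. Its Fourier transform differs by an entire function from

$$
\hat{\mathcal G}_0(\mathbf q)=\frac{1-\mathbf q\otimes\mathbf q/k^2}{k^2-q^2+i0}.
$$

It also decays rapidly at large $q$ in a complex strip, because $(k^2-\nabla\times\nabla\times)\mathcal G_\chi$ is smooth and compactly supported. Poisson summation, performed for $\mathrm{Im}\,k>0$ before taking the limit, gives

$$
h(\mathbf q)_{\alpha\beta}=-i\delta_{\alpha\beta}+\frac{6\pi}{k\Omega}\sum_{\mathbf b}\hat{\mathcal G}_\chi(\mathbf q+\mathbf b)\,e^{i\mathbf b\cdot(\boldsymbol\tau_\alpha-\boldsymbol\tau_\beta)}.
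$$

Here $\Omega=a^3/4$, and $\boldsymbol\tau_\alpha$ are the two sublattice positions.

The light spheres are disjoint for $ka<\sqrt3\pi$, so it suffices to consider $q=k$. Near that sphere,

$$
h(\mathbf q)=B(\mathbf q)+\frac{\lambda\,\Pi(\mathbf q)}{u+i0},\qquad 
\Pi=(1-\hat{\mathbf q}\otimes\hat{\mathbf q})\otimes\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}, \tag{A1}
$$

where $u=k^2-q^2$ and $\lambda=12\pi/(k\Omega)$. The matrix $B$ is Hermitian and real analytic, and $\Pi$ is an orthogonal projector of rank two. Define the analytic matrix

$$
D(\mathbf q,z)=(1-\Pi+u\Pi)(z-B)-\lambda\Pi .
$$

Off the sphere, it equals $(1-\Pi+u\Pi)(z-h(\mathbf q))$. On the sphere, $\det D=\lambda^2\det(z-B_\perp)$, where $B_\perp$ is the Hermitian compression of $B$ to $\ker\Pi$.

A zero $z_0\in\mathcal K$ of this determinant would be real. By Hurwitz's theorem, $h(\mathbf q)$ would then have an eigenvalue near $z_0$ for nearby $\mathbf q$ off the sphere, contradicting the gap hypothesis. Therefore

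$$
\hat g(\mathbf q)=(z-h(\mathbf q))^{-1}=D^{-1}(1-\Pi+u\Pi)
$$

is analytic across the sphere. By compactness, $\hat g$ is analytic and bounded in a strip $|\mathrm{Im}\,\mathbf q|\le\kappa'$, uniformly for $z\in\mathcal K$. Shifting the Brillouin-zone integral gives $\|g_{mn}\|\le Ce^{-\kappa'r_{mn}}$, and hence Eq. (6) for any $\kappa<\kappa'$.

Projecting $D\hat g=1-\Pi+u\Pi$ with $\Pi$ and with $1-\Pi$ gives

$$
\lambda\Pi\hat g=u\,\Pi[(z-B)\hat g-1],\qquad (1-\Pi)(z-B)\hat g=1-\Pi. \tag{A2}
$$

Thus $\Pi\hat g=0$ on the sphere, which is Eq. (8). Since $u/(u+i0)=1$, Eqs. (A1) and (A2) also give $(z-h(\mathbf q))\hat g=1$ as distributions. This is Eq. (7).

## Appendix B: Sum rule and averages over one detuning

Set $f(z)=P_j^\dagger WY(z)$. Because $P_j^\dagger WP_j=1$, the matrix $W^{1/2}P_j$ is an isometry. On the real axis, this implies

$$
f^\dagger f\le S_j,\qquad \|f-1\|_{\rm HS}^2\le\mathrm{Tr}\,(x^\dagger G'^\dagger W'G'x),
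$$

with $W'=-\mathrm{Im}\,A'$. Equation (3), applied to $A'$, and Eq. (1) then give

$$
\int\|f-1\|_{\rm HS}^2\,d\delta\le\pi\,\mathrm{Tr}\,x^\dagger x=\pi M_j. \tag{B1}
$$

The function $F=\det f$ is rational and has no pole in the closed upper half-plane. At infinity, $F=1+\mathrm{Tr}(f-1)+O(z^{-2})$. Let $\xi_i$ be its zeros in the open upper half-plane, and write

$$
F=F_0\prod_i\frac{z-\xi_i}{z-\bar\xi_i}.
$$

Then $|F_0|=|F|$ on the real axis. The function $\mathrm{Tr}(f-1)-\ln F_0$ is analytic in the upper half-plane and equals $-2i\sum_i\mathrm{Im}\,\xi_i/z+O(z^{-2})$ at infinity. Real zeros of $F$ produce only integrable logarithms. Closing the contour gives

$$
\int\big[\mathrm{Re}\,\mathrm{Tr}(f-1)-\ln|F|\big]d\delta=-2\pi\sum_i\mathrm{Im}\,\xi_i\le0. \tag{B2}
$$

Let $\phi(u)=u-1-\ln u$, so that $\phi(u)\ge[\ln(1/u)-1]_+$. We have the identity

$$
\mathrm{Tr}\,\phi(f^\dagger f)=\|f-1\|_{\rm HS}^2+2\big[\mathrm{Re}\,\mathrm{Tr}(f-1)-\ln|F|\big].
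$$

By Eqs. (B1) and (B2), its integral is at most $\pi M_j$. The ordered eigenvalues of $f^\dagger f$ do not exceed those of $S_j$, which proves Theorem 1.

We also need three averages over $v_j$, in the spirit of Simon and Wolff [22]. First, the eigenvalues of $\sigma$ lie in the lower half-plane, so $\rho_j(\delta)$ is a sum of three normalized Lorentzians in $v_j$:

$$
\int\rho_j(\delta)\,dv_j=3. \tag{B3}
$$

Second, $\rho_j\le(3/\pi)\|(G_\Lambda)_{jj}\|\le1/\min_is_i$. Thus $\rho_j(\delta)>t$ requires $\min_is_i(\delta)<1/t$. The set of such $\delta$ is independent of $v_j$, and Theorem 1 bounds its measure. With Eq. (B3), we obtain

$$
\int\rho_j[\{\delta:\rho_j(\delta)>t\}]\,dv_j\le\frac{3\pi M_j}{\ln t-1}\qquad(t>e). \tag{B4}
$$

Third, Eqs. (5), (10) and (11) give $\rho_j\le25\|S_j\|/\Delta^2$, where $\Delta$ is the distance of $v_j$ from the real parts of the three eigenvalues of $\delta-\sigma$. Using $\int\min(b/u^2,t)\,du=4\sqrt{bt}$, we find

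$$
\int\rho_j(\delta)\,\mathbf 1_{\rho_j(\delta)\le t}\,dv_j\le\min\big\{3,\ 60\sqrt{t\|S_j(\delta)\|}\big\}. \tag{B5}
$$

## Appendix C: Localization of the impurity band

We use the fractional-moment method of Aizenman and Molchanov [23], followed by a matrix version of Graf's second-moment argument [24]. Set $s=1/L$ and $z=\delta+i\eta\in\mathcal K$, with $\eta>0$.

**Fractional moments.** For a deterministic set of sites $U$, let $G^U$ be the resolvent of $H+V$ with the detunings in $U$ reset to zero. For $j\notin U$, the resolvent identity gives

$$
v_jG^U_{jn}=t_jG^{U\cup j}_{jn},\qquad t_j=\big(v_j^{-1}-G^{U\cup j}_{jj}\big)^{-1}, \tag{C1}
$$

with $t_j=0$ on a host site.

On a defect, $1/v_j$ has a density bounded by $v_*^2/w$. By Eq. (5) with $n=3$, the probability that $\|t_j\|>T$ is then at most $30v_*^2/(wT)$, whatever the other detunings are. Averaging over $v_j$ alone gives

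$$
\mathbb E_j\|t_j\|^s\le\tau\equiv\frac p{1-s}\Big(\frac{30v_*^2}w\Big)^s.
$$

Define $\Phi_{mn}=\sup_U\mathbb E\|G^U_{mn}\|^s\le\eta^{-s}$ and $b_{mn}=(C_0e^{-\kappa r_{mn}})^s$. Insert Eq. (C1) into $G^U=g+gVG^U$. Since $G^{U\cup j}$ is independent of $v_j$,

$$
\Phi_{mn}\le b_{mn}+\tau\sum_jb_{mj}\Phi_{jn}. \tag{C2}
$$

Let $\Theta=\sum_nb_{mn}e^{s\mu r_{mn}}$ and $\beta=\min\{(\kappa-\mu)/L,\,1/a\}$. Each Voronoi cell has volume $a^3/8$ and lies within $a/2$ of its site. Comparison with an integral gives

$$
\sum_ne^{-\beta r_{mn}}\le\frac{64\pi e^{\beta a/2}}{(\beta a)^3}.
$$

The definition of $L$ and Eq. (14) now imply

$$
\tau\Theta\le\frac{128\pi e^{3/2}\,p}{(\beta a)^3}<0.91 .
$$

Iterating Eq. (C2), whose remainder tends to zero, yields

$$
\sum_m\Phi_{mn}e^{s\mu r_{mn}}\le\frac{\Theta}{1-\tau\Theta}, \tag{C3}
$$

uniformly in $\eta$.

Write $G=G^\emptyset$. The $mm$ block of the eigenprojector at $\delta$ is bounded by $\eta\|G_{mm}\|$. By Eq. (C3), a fixed $\delta\in I$ is therefore almost surely not an eigenvalue, and $\nu$ has no atoms in $I$.

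**Second moments.** Let $G^j=G^{\{j\}}$ and $\Sigma=G^j_{jj}$, so that $-\mathrm{Im}\,\Sigma=\eta(G^jG^{j\dagger})_{jj}$. The resolvent identity expresses $g$ as $G^j$ times an operator of norm at most $1+v_*C_0$. Hence

$$
(G^jG^{j\dagger})_{jj}\ge(1+v_*C_0)^{-2}(gg^\dagger)_{jj}\ge c.
$$

The last bound holds because $g^\dagger$ is injective and $\mathcal K$ is compact. It follows that

$$
\eta\,G^j_{jn}(G^j_{jn})^\dagger\le\min\{1,\|G^j_{jn}\|^2/c\}\,(-\mathrm{Im}\,\Sigma)\le C\|G^j_{jn}\|^s(-\mathrm{Im}\,\Sigma).
$$

Now $t_j(-\mathrm{Im}\,\Sigma)t_j^\dagger=-\mathrm{Im}\,t_j$, and the trace of this matrix integrates to $3\pi$ over $1/v_j$. Equation (C1) therefore gives $\eta\,\mathbb E\|v_jG_{jn}\|^2\le C\Phi_{jn}$. Applying the Cauchy–Schwarz inequality to $G=g+gVG$, with Eqs. (6) and (C3), we obtain

$$
\eta\,\mathbb E\|G_{mn}(\delta+i\eta)\|^2\le Ce^{-s\mu r_{mn}}. \tag{C4}
$$

**Dynamics and spectrum.** The measures $(\eta/\pi)(GG^\dagger)_{mn}\,d\delta$ converge weakly to the $mn$ block of the spectral measure. Lower semicontinuity of the total variation gives

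$$
\sup_{|f|\le1}\|[f(H+V)\chi_I]_{mn}\|\le\liminf_{\eta\to0}\frac\eta\pi\int_Id\delta\sum_j\|G_{mj}\|\,\|G_{nj}\|.
$$

By Fatou's lemma, the Cauchy–Schwarz inequality and Eq. (C4), the average is at most $C\sum_je^{-s\mu(r_{mj}+r_{nj})/2}$. This proves Eq. (15).

Pure point spectrum follows from the RAGE theorem [24]. By Eq. (15) and the Borel–Cantelli lemma, the columns of all eigenprojectors in $I$ decay exponentially, and they span the eigenspaces.

Finally, let $\psi$ be a normalized single-defect state at site $j$, with $v$ in the support of the distribution and $\delta_*(v)$ in the interior of $I$. With positive probability, $v_j$ is close to $v$ and a large ball around $j$ contains no other defect. Then $\|(H+V-\delta_*)\psi\|<\mathrm{dist}(\delta_*,\mathbb R\setminus I)$, so $\chi_I\ne0$. Hence $\nu(I)>0$.

## Appendix D: Lifetime of a single defect

Let $j$ be the defect site and $G^0=(z-h_\Lambda)^{-1}$. We apply Eq. (9) to the undoped crystal with $m=j$, so that $\varepsilon_j\le C_0e^{-\kappa\ell}$.

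**(a)** At $z=\delta_*$, Eqs. (9) and (13) give $(\delta_*-A)\varphi=y$ for the doped crystal. Each column of $\varphi$ has norm at least $1/|v|$. Equation (5) then gives $\mathrm{dist}(\delta_*,\mathrm{spec}\,A)\le6N|v|\,\|y\|$, as required.

**(b)** Exclude those $v$ for which $\delta_*(v)$ is within $N^{-2}$ of $\mathrm{spec}\,h_\Lambda$. They have measure at most $C/N$, because $d\delta_*/dv\ge c$. For the remaining $v$, Eq. (5) gives $\|G^0(\delta_*)\|\le6N^3$. A Neumann series then gives $\|G^0(z)\|\le12N^3$ on the closed disk of radius $1/(12N^3)$ around $\delta_*$.

Use $G^0P_j=\varphi-G^0y$ twice, together with the symmetry of $G^0$:

$$
G^0_{jj}=g_0-\varphi^Ty+y^TG^0y .
$$

By symmetry of $h$, $\varphi^Ty=\sum_{n\notin\Lambda}(h\varphi)_n^T\zeta_n$. Outside $\Lambda$, Eq. (7) gives $h\varphi=z\zeta-h\zeta$, so $\|\varphi^Ty\|\le C\varepsilon_j^2$. Hence

$$
\|G^0_{jj}(z)-g_0(z)\|\le CN^4e^{-2\kappa\ell}.
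$$

The modes in the disk are the zeros of $\det[1/v-G^0_{jj}(z)]$. Moreover, $|1/v-g_0(z)|\ge c|z-\delta_*|$ there. The matrix form of Rouché's theorem gives exactly three zeros inside every circle around $\delta_*$ with radius between $CN^4e^{-2\kappa\ell}$ and $1/(12N^3)$.

**(c)** A normalized eigenvector of one of these modes satisfies $\psi=vG^0(z_l)P_j\psi_j$. Since $\|G^0P_j\|\le\|\varphi\|+\|G^0\|\|y\|\le C$, we have $|\psi_j|\ge c_1$ for a constant $c_1>0$.

Suppose that $\gamma_l\le\gamma_*=e^{-KR/a}$. Set $T=4/c_1^2$ and $X=[\delta_l-T\gamma_*,\delta_l+T\gamma_*]$. By Eq. (3), the measure $\langle\psi,Q(\cdot)\psi\rangle$ is a normalized Lorentzian of half-width $\gamma_l$. Therefore

$$
\|(1-Q(X))\psi\|^2\le\langle\psi,(1-Q(X))\psi\rangle\le1/T,
$$

and

$$
\rho_j[X]\ge\|P_j^\dagger Q(X)\psi\|^2\ge c_1^2/4.
$$

Choose $t=c_1^2/(16T\gamma_*)$. The part of $X$ where $\rho_j\le t$ carries weight at most $c_1^2/8$, so $\rho_j[\{\rho_j>t\}]\ge c_1^2/8$. By Eq. (B4), this can happen only on a set of $v$ of measure at most $CM_j/(\ln t-1)\le C/K$.

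## Appendix E: Lifetimes at finite concentration

Let $\mathcal D$ be the set of defects in $\Lambda$, and let $I'$ denote a compact interval in the interior of $I$.

**Step 1: host sites are controlled by defects.** Apply Eq. (9) to the undoped crystal at $\delta\in I$. For the doped resolvent, it gives

$$
G_\Lambda P_m=\varphi-G_\Lambda y+G_\Lambda V\varphi .
$$

Multiply by $W^{1/2}$ and use Eqs. (4), (6) and the Cauchy–Schwarz inequality:

$$
\rho_m(\delta)\le Ce^{-2\kappa\ell_m}[1+N\rho(\delta)]+C\sum_{j\in\mathcal D}e^{-\kappa r_{jm}}\rho_j(\delta).
$$

Thus, for any measurable $B\subset I$, which may depend on the disorder,

$$
\rho_m[B]\le CN^2e^{-2\kappa\ell_m}+C\sum_{j\in\mathcal D}e^{-\kappa r_{jm}}\rho_j[B]. \tag{E1}
$$

**Step 2: convergence of the density of states.** Apply Eq. (9) with $\tilde G=G^U$, where $U$ is the complement of $\Lambda$. Equation (C3) gives

$$
\mathbb E\,\varepsilon_m^s\le Ce^{-s\mu\ell_m}. \tag{E2}
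$$

Fix $z\in\mathcal K$ with $\eta=\mathrm{Im}\,z>0$, and consider sites with $\ell_m\ge\sqrt{aR}$. By Eqs. (9) and (E2), $(G_\Lambda)_{mm}-\tilde G_{mm}\to0$ in probability. The resolvent identity also gives $\|G_{mm}-\tilde G_{mm}\|\le v_*\varepsilon_m/\eta$.

All these resolvents are bounded by $1/\eta$, so their averages converge. Vitali's theorem extends this convergence of Stieltjes transforms to the upper half-plane. Since $\nu$ has no atoms in $I$,

$$
\mathbb E\,\rho_m[I']\to\nu(I'),\qquad \mathbb E\,\rho[I]/N\to\nu(I). \tag{E3}
$$

The first limit is uniform over the sites considered. The second uses the fact that the other sites number $o(N)$.

**Step 3: proof of Eq. (20).** Fix a site $j$, and let $A^{(j)}$ be $A$ with $v_j$ set to zero. Exclude the values of $\delta$ within $N^{-2}$ of the spectra of $A^{(j)}$ or $A'$. This set has measure at most $12/N$ and is independent of $v_j$. Elsewhere, both resolvents are bounded by $6N^3$, and $\|\delta-\sigma\|\le CN^4$.

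Equation (10) gives $Y=(\delta-A^{(j)})^{-1}P_j(\delta-\sigma)$. Applying Eq. (9) to $A^{(j)}$, we obtain

$$
\|S_j(\delta)\|^{1/2}=\|W^{1/2}Y\|\le CN^8\varepsilon_j .
$$

The corresponding $\tilde G$ exists for all but finitely many $\delta\in I$, because the perturbation has finite rank. The bound (E2) also holds with $v_j$ reset to zero, and Fatou's lemma extends it to almost every real $\delta\in I$.

Now average Eq. (B5), using the bound $1/w$ on the defect density and $\min(3,60u)\le60u^s$:

$$
\mathbb E\Big(\mathbf 1_{j\in\mathcal D}\,\rho_j[\{\delta\in I:\rho_j(\delta)\le t\}]\Big)\le\frac CN+C\big(t^{1/2}N^8e^{-\mu\ell_j}\big)^s. \tag{E4}
$$

Set $\gamma_*=e^{-2\mu\theta R}$, $t=N^2/\gamma_*$, and $X=\{\delta\in I':\rho(\delta)>t\}$. Choose $\theta<\theta''<\theta'<1$. On $I'\setminus X$, every $\rho_j$ is at most $t$.

Apply Eq. (E1) with $B=I'\setminus X$ to a site with $\ell_m\ge\theta'R$. Defects with $\ell_j\ge\theta''R$ contribute $o(1)$ on average, by Eq. (E4). The other defects are at least $(\theta'-\theta'')R$ away and also contribute $o(1)$. Summing over $m$ and using Eq. (E3), we find

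$$
\liminf_{R\to\infty}\mathbb E\,\rho[X]/N\ge(1-\theta')^3\nu(I').
$$

It remains to convert this weight into a number of modes, using Eq. (4). The measure of $X$ is at most $3N/t$. All modes with $\gamma_l>\gamma_*$ therefore contribute at most $9N^2/(\pi t\gamma_*)=9/\pi$ to $\rho[X]$. Those with $\gamma_l\le\gamma_*$ and $\delta_l\notin I$ contribute $O(N\gamma_*)$. Hence

$$
n(I,\gamma_*)\ge\rho[X]-O(1).
$$

Letting $\theta'\downarrow\theta$ and $I'\uparrow I$ proves Eq. (20).

**Step 4: proof of Eq. (19).** The lower bound follows from Eq. (20) as $\theta\to0$.

For the upper bound, fix $T>1$. At most $3N/T$ modes have $\gamma_l>T$. Let $n_1=n(I',1/N)$, and let $n_2$ count the other modes with $\delta_l\in I$ and $\gamma_l\le T$. Each mode of the first kind has Lorentzian weight $1-o(1)$ in $I$. Each of the second kind has weight at least $c_T=\pi^{-1}\arctan(|I|/2T)$. Thus

$$
(1-o(1))\,n_1+c_Tn_2\le\rho[I].
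$$

Step 3, applied to $I'$, gives $\liminf\mathbb E\,n_1/N\ge\nu(I')$. With Eq. (E3), we obtain

$$
\limsup_{R\to\infty}\frac{\mathbb E\,n(I,\infty)}N\le\nu(I)+\frac{\nu(I)-\nu(I')}{c_T}+\frac3T .
$$

Let $I'\uparrow I$ and then $T\to\infty$.

**Step 5: proof of Eq. (21).** Now set $\gamma_*=e^{-KR/a}$. Let $X$ be the part of $I$ covered by the intervals $[\delta_l-\gamma_l,\delta_l+\gamma_l]$ of the modes counted in $n(I,\gamma_*)$. For large $R$, each of these modes has weight at least $1/4$ in $X$. Therefore

$$
n(I,\gamma_*)\le4\rho[X],\qquad |X|\le6N\gamma_* .
$$

With $t=1/(N^2\gamma_*)$, we have $\rho_j[X]\le6/N+\rho_j[\{\rho_j>t\}]$. Equation (B4) gives

$$
\mathbb E\big(\mathbf 1_{j\in\mathcal D}\,\rho_j[X]\big)\le\frac6N+\frac pw\,\frac{3\pi M_j}{KR/a-2\ln N-1}\le\frac CK+o(1).
$$

Insert this in Eq. (E1) for sites with $\ell_m\ge\sqrt{aR}$, and use $\rho_m[X]\le3$ for the remaining $o(N)$ sites. Summing over $m$ proves Eq. (21).

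## References

[1] E. Yablonovitch, Phys. Rev. Lett. **58**, 2059 (1987).

[2] S. John, Phys. Rev. Lett. **58**, 2486 (1987).

[3] M. Antezza and Y. Castin, Phys. Rev. A **80**, 013816 (2009).

[4] M. Antezza and Y. Castin, Phys. Rev. A **88**, 033844 (2013), arXiv:1304.7188.

[5] J. Rocha, B. A. van Tiggelen, A. Lagendijk, W. L. Vos, and S. E. Skipetrov, *Defect states in three-dimensional diamond photonic band gap crystals*, arXiv:2608.25541.

[6] S. E. Skipetrov and I. M. Sokolov, Phys. Rev. Lett. **112**, 023905 (2014).

[7] S. E. Skipetrov, *Localization of light in a three-dimensional disordered crystal of atoms*, arXiv:2007.10648.

[8] S. E. Skipetrov and I. M. Sokolov, *Anderson localization of light by impurities in a solid transparent matrix*, arXiv:2408.01381.

[9] A. Yamilov *et al.*, Nat. Phys. **19**, 1308 (2023); Y. Grynko and J. Förstner, arXiv:2605.25098; A. Goïcoechea *et al.*, arXiv:2606.04897.

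[10] A. Figotin and A. Klein, Commun. Math. Phys. **184**, 411 (1997).

[11] P. D. Hislop, W. Kirsch, and M. Krishna, Math. Nachr. **278**, 627 (2005).

[12] J. Kraisler, J. Schenker, and J. C. Schotland, arXiv:2407.14109.

[13] J. Lu, J. L. Marzuola, and A. B. Watson, *Defect resonances of truncated crystal structures*, arXiv:2006.07762.

[14] F. Klopp, *Resonances for large one-dimensional "ergodic" systems*, arXiv:1210.1000; for emitters in a waveguide, see G. Tian and X.-Y. Lü, arXiv:2604.03576.

[15] H. Ammari, B. Davies, and E. O. Hiltunen, arXiv:2301.03402.

[16] T. Kottos, *Statistics of resonances and delay times in random media: beyond random matrix theory*, arXiv:cond-mat/0508173.

[17] F. Klopp and M. Vogel, Pure Appl. Anal. **1**, 1 (2019).

[18] E. B. Davies and B. Simon, J. Approx. Theory **141**, 189 (2006), arXiv:math/0603098. For the general passage from approximate eigenvectors to resonances, see S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998).

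[19] S. M. Barnett and R. Loudon, Phys. Rev. Lett. **77**, 2444 (1996); O. D. Miller and F. Monticone, arXiv:2605.24738.

[20] K. N. Rozanov, IEEE Trans. Antennas Propag. **48**, 1230 (2000); R. Killip and B. Simon, Ann. Math. **158**, 253 (2003); A. Laptev, S. Naboko, and O. Safronov, J. Funct. Anal. **219**, 285 (2005).

[21] L. Li, S. Liu, and L. Zhang, arXiv:2609.30209.

[22] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[23] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).

[24] G. M. Graf, J. Stat. Phys. **75**, 337 (1994); G. Stolz, *An introduction to the mathematics of Anderson localization*, arXiv:1104.2317, Sec. 5.
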